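\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amsfonts,amssymb}
\let\p\partial
\newcommand{\C}{\mathbb{C}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Quad-equations and the classification of auto-B\"acklund transformations
of NLS-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elimination of shifts from the elliptic Volterra chain gives an NLS-type system,
for which the quad-equation $Q_4$ supplies an auto-B\"acklund transformation.
We prove a converse. Every non-degenerate, time-independent auto-B\"acklund
transformation with $r$ pseudopotentials, of any differential order, is a
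composition of shifts, point symmetries and at most $r$ elementary
transformations. The latter are those given by $Q_4$ and one exceptional
transformation, which cannot be omitted. The same holds for the potential
derivative NLS system and the equation $H_1$.
\end{abstract}

\section{Introduction}
A Volterra-type chain and its simplest symmetry can be rewritten as a
two-component system of NLS type \cite{ShY}. Demskoi \cite{D14} observed that
when both chains are symmetries of a quad-equation, that equation becomes an
auto-B\"acklund transformation of the system. He worked this out for the
equation $H_1$ of the list \cite{ABS}, and later for the lattice sine-Gordon
equation \cite{D21}. The construction does not tell us whether a system has
other transformations. Here we answer this question for the generic system
associated with the list, whose spectral curve is elliptic, and for the system
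of \cite{D14}.

Let $h(u,v)\not\equiv0$ be a biquadratic, i.e.\ a polynomial of degree at most
two in each variable. Put $h^T(u,v)=h(v,u)$, and let $h_k=h$ for even $k$ and
$h_k=h^T$ for odd $k$. The elliptic Volterra chain (see \cite{Yam}) and its
simplest symmetry are
\begin{align*}
\p_xu_k&=\frac{h_k(u_k,u_{k+1})}{u_{k+1}-u_{k-1}}
 -\frac12\frac{\p h_k(u_k,u_{k+1})}{\p u_{k+1}},\\
\p_tu_k&=\frac{h_k(u_k,u_{k+1})h_k(u_k,u_{k-1})}{(u_{k+1}-u_{k-1})^2}
 \Big(\frac1{u_{k+2}-u_k}+\frac1{u_k-u_{k-2}}\Big).
\end{align*}
In terms of $\uu=(u,v)=(u_0,u_1)$ they become the system
\begin{equation}
\begin{aligned}
u_t&=u_{xx}+\big(u_x^2-P(u)\big)\frac{2v_x-h_u}{h}-\tfrac12P'(u),\\
v_t&=-v_{xx}+\big(v_x^2-R(v)\big)\frac{2u_x+h_v}{h}+\tfrac12R'(v),
\end{aligned}
\label{N}
\end{equation}
where $P=\frac14(h_v^2-2hh_{vv})$ and $R=\frac14(h_u^2-2hh_{uu})$. We denote it
by $N(h)$. The shift
$$
T\uu=(u_1,u_2)=\Big(v,\ u+\frac{2h}{2v_x-h_u}\Big)
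$$
is an invertible map from $N(h)$ to $N(h^T)$. The systems of \cite{D14} and
\cite{D21} are $N(1)$ and $N(2uv)$.

We treat two cases. In the {\it elliptic case}
\begin{equation}
h=\tfrac i2\big((H_1-H_2)(1+u^2v^2)-(H_1+H_2)(u^2+v^2)+4H_3uv\big)
\label{hell}
\end{equation}
with distinct $H_1^2,H_2^2,H_3^2$. A generic biquadratic takes this form after
M\"obius changes of $u$ and $v$. The system has the point symmetries
$\uu\to\pm(u,v)$ and $\uu\to\pm(1/u,1/v)$. In the {\it dNLS case} $h=1$, so that
$$
u_t=u_{xx}+2u_x^2v_x,\qquad v_t=-v_{xx}+2v_x^2u_x,
$$
with the point symmetries $\uu\to(u/\alpha+\beta,\ \alpha v+\beta')$.

Two kinds of transformations $(u,v)\to(p,q)$ will be called {\it elementary}.
The {\it quad transformations} are
\begin{equation}
Q(u,v,p,q)=0,\qquad h\,(2p_x+g_v)=g\,(2u_x+h_v),
\label{quad}
\end{equation}
where $g=QQ_{uq}-Q_uQ_q$ and $Q$ is scaled so that $h=Q_pQ_q-QQ_{pq}$. In the
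elliptic case $Q$ is Adler's polynomial $Q_4$ \cite{A98}, written out in
(\ref{Q4}) below. In the dNLS case it is the $H_1$ polynomial
$(u-q)(v-p)-\kappa$, $\kappa\ne0$, and (\ref{quad}) is the transformation of
\cite{D14}. The {\it exceptional transformation} is
\begin{align}
&q=v,\quad \frac{2p_x+h_v(p,v)}{h(p,v)}=\frac{2u_x+h_v(u,v)}{h(u,v)}
&&\text{(elliptic case)},\label{exE}\\
&q=-1/v,\quad p_x=v^2u_x-v &&\text{(dNLS case)}.\label{exN}
\end{align}
The $t$-parts of all of these are given by (\ref{ric}).

B\"acklund transformations in general are understood in the sense of coverings
\cite{KV}. An {\it auto-B\"acklund transformation of rank $r$} consists of
equations $w_x=F_1$, $w_t=F_2$ for $w=(w^1,\dots,w^r)$, compatible by virtue of
(\ref{N}), and of a pair $\tilde\uu=(\tilde u,\tilde v)$ that satisfies
(\ref{N}) in consequence. Here $F_1,F_2,\tilde u,\tilde v$ are arbitrary
meromorphic germs, at some point, in $w$ and finitely many of
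$u,v,u_x,v_x,\dots$\ All such germs form a field $K$ with commuting total
derivatives $D_x,D_t$. A pair of elements of $K$ is called {\it generic} if
they and all their $x$-derivatives are functionally independent. We require that
\begin{itemize}
\item[(A)] $\tilde\uu$ is generic;
\item[(B)] $f\in K$ and $D_xf=0$ imply $f\in\C$.
\end{itemize}
Condition (A) excludes maps into the solutions of a differential constraint.
Condition (B) says that the B\"acklund parameters have been fixed and that no
function of $t$ is hidden among the pseudopotentials.

\head{Theorem.} {\it In the elliptic and dNLS cases, every auto-B\"acklund
transformation of rank $r$ is a composition of shifts $T^{\pm1}$, the point
symmetries listed above, and at most $r$ elementary transformations. All the
intermediate solutions have their components in $K$.}

\medskip
In particular, a transformation of rank one is either trivial or elementary, up
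to shifts and point symmetries. On the way we extend the construction of
\cite{D14} to arbitrary multi-affine $Q$ (Proposition 1).

Existence results of the latter kind are known for the chains
\cite{LPSY,Xen,GSL}, and so are the links between the chains, $Q_4$ and the
Landau--Lifshitz equation \cite{ShY,A00,AS}. Transformations like (\ref{exN})
belong to the circle of ideas of \cite{MSY}. What is new here is completeness.
Earlier work approaches it from two sides. One may assume that a transformation
comes from a rational Darboux matrix and factorise that matrix; see \cite{Mik}
for the NLS equation. Alternatively, Igonin and Manno describe zero-curvature
representations of all orders, including those of the Landau--Lifshitz equation
\cite{IM1}, and derive necessary conditions for two equations to be B\"acklund
related \cite{IM2}. Our main step (Proposition 2) shows that a rational Darboux
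matrix always exists. It uses formal exponential solutions of the linearised
system, a device going back to \cite{CLL}. The factorisation then follows the
view of B\"acklund transformations as Hecke modifications \cite{LOZ}.

\section{Classification of auto-B\"acklund transformations}
We first relate (\ref{N}) to the Landau--Lifshitz equation. Equip $\C^3$ with
the bilinear scalar and vector products, and put
$$
m(a,b)=\big(1-ab,\ i(1+ab),\ a+b\big),\quad n(a)=m(a,a),
$$
$$
Y=\frac1{a-b},\qquad S=Ym(a,b)=Yn(a)-\tfrac12n'(a).
$$
We call $S$ a {\it spin}, and call it generic if $(a,b)$ is. One has
\begin{gather*}
\sca SS=1,\quad \sca{n(p)}S=-2Y(p-a)(p-b),\quad n\times n'=2in,\\
S\times n(a)=in(a),\quad S\times n(b)=-in(b),\quad
dS=Y^2\big(n(a)\,db-n(b)\,da\big).
\end{gather*}
The action of rotations on the null lines $n(p)$ identifies $SO_3$ with the
M\"obius group.

Every biquadratic has the form $g(p,a)=\frac i2\sca{n(p)}{Wn(a)}$ for a
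$3\times3$ matrix $W$. Let $H$ be the matrix of $h$ and let $J=H^TH$. Since
$g_p^2-2gg_{pp}=-\sca{Wn(a)}{Wn(a)}$, the biquadratics $g$ and $h$ have the same
discriminant $R$ exactly when $A=W^TW$ differs from $J$ by a scalar matrix. We
then call $g$ and $W$ {\it admissible}.

Pairing the Landau--Lifshitz equation $iS_t=S\times(S_{xx}-JS)$ with $n(a)$ and
$n(b)$ brings it to the form
\begin{equation}
\begin{aligned}
a_t&=-a_{xx}+2Y\big(a_x^2-R(a)\big)+\tfrac12R'(a),\\
b_t&=b_{xx}+2Y\big(b_x^2-R(b)\big)-\tfrac12R'(b).
\end{aligned}
\label{LL}
\end{equation}
For admissible $W$, with cofactor matrix $W^\sharp$, its Lax pair \cite{Skl} is
\begin{equation}
\begin{aligned}
E_x&=U\times E,& U&=WS,\\
E_t&=V\times E,& V&=iW^\sharp S-iW(S\times S_x).
\end{aligned}
\label{lax}
\end{equation}
Indeed, the identities
\begin{equation}
Wc\times We=W^\sharp(c\times e),\qquad Wc\times W^\sharp e=W(Ac\times e)
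\label{cof}
\end{equation}
give
\begin{equation}
U_t-V_x+U\times V=W\big(S_t+iS\times(S_{xx}-JS)\big).
\label{zc}
\end{equation}
A solution proportional to $n(p)$ satisfies $p_x=\frac i2\sca{n(p)}U$ and
$p_t=\frac i2\sca{n(p)}V$. Explicitly,
\begin{equation}
\begin{aligned}
p_x&=Yg-\tfrac12g_a,\\
p_t&=Y^2\big(a_xg(p,b)+b_xg\big)-\tfrac12Yg^\sharp+\tfrac14g^\sharp_a,
\end{aligned}
\label{ric}
\end{equation}
where $g=g(p,a)$ and $g^\sharp=\sca{n(p)}{W^\sharp n(a)}=gg_{pa}-g_pg_a$. A
solution of (\ref{ric}) is called a {\it pseudopotential at $W$}.

\head{Lemma 1.} {\it If $S$ solves (\ref{LL}) and $p$ solves (\ref{ric}), then
$(p,a)$ solves $N(g)$, $(b,p)$ solves $N(g^T)$, and $T(b,p)=(p,a)$. Conversely,
if $\uu$ solves $N(h)$, then $(a,b)=(u_1,u_{-1})$ solves (\ref{LL}) and $u$ is a
pseudopotential at $H$. (All denominators are assumed nonzero.)}

\head{Proof.} By (\ref{ric}),
$$
p_t-p_{xx}=2Y^2a_xg(p,b)-(Yg_p-\tfrac12g_{pa})p_x
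-\tfrac12Yg^\sharp+\tfrac14g^\sharp_a .
$$
Let $P=\frac14(g_a^2-2gg_{aa})$. The first equation of (\ref{ric}) gives
$Y=(2p_x+g_a)/(2g)$ and $Y^2g\,g(p,b)=p_x^2-P$. Together with the identity
$gg^\sharp_a-g_ag^\sharp=4g_pP-2gP'$, these turn the displayed relation into the
first equation of $N(g)$. The same value of $Y$ turns the first equation of
(\ref{LL}) into the second equation of $N(g)$. The statement about $(b,p)$
follows from the symmetry $(x,t,a,b)\to(-x,-t,b,a)$ of (\ref{LL}) and
(\ref{lax}).

Read backwards, this calculation shows that a solution of $N(h)$ satisfies
(\ref{ric}) with $W=H$, and the first equation of (\ref{LL}). The bracket in
(\ref{zc}) is therefore a multiple of $n(a)$. It vanishes because
$u_{xt}=u_{tx}$ and $\sca{n(u)}{Hn(a)}\ne0$. \eop

The spin with $(a,b)=(u_1,u_{-1})$ will be called the spin of $\uu$.

\subsection*{Transformations generated by quad-equations}
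Let $Q(u,v,p,q)$ be any polynomial that is affine in each variable, and put
\begin{align*}
h(u,v)&=Q_pQ_q-QQ_{pq},& g(p,v)&=QQ_{uq}-Q_uQ_q,\\
\tilde h(p,q)&=Q_uQ_v-QQ_{uv},& \hat g(q,u)&=QQ_{vp}-Q_vQ_p.
\end{align*}
We assume that none of these vanishes identically. The discriminants of $h$ in
$u$ and of $g$ in $p$ coincide, both being Cayley's hyperdeterminant of $Q$ with
respect to $u,p,q$. So $g$ is admissible for $h$, and likewise $\hat g$ is
admissible for $h^T$.

\head{Proposition 1.} {\it Let $\uu$ solve $N(h)$, let $p$ solve (\ref{ric}),
and define $q$ by $Q=0$. Then, identically in $p$ and the derivatives of $\uu$:

(i) $q$ solves (\ref{ric}) for the spin of $T\uu$ and the biquadratic $\hat g$;

(ii) $(p,q)$ solves $N(\tilde h)$, and $T(p,q)$ has the same spin as the shift
$T(p,v)$ of the solution $(p,v)$ of $N(g)$.}

\head{Proof.} (i) Let $S'$ be the spin of $T\uu$ and $Y'=1/(u_2-u_0)$. We know
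that $u_x=Yh-\frac12h_v$, $p_x=Yg-\frac12g_v$ and $v_x=Y'h+\frac12h_u$. The
required $x$-equation is $q_x=Y'\hat g+\frac12\hat g_u$. Substitute these four
expressions into $D_xQ$. On $Q=0$ the terms with $Y$ and $Y'$ cancel. So do the
others, because both $Q_uh_v+Q_pg_v$ and $Q_vh_u+Q_q\hat g_u$ equal
$$
Q_uQ_qQ_{vp}+Q_vQ_pQ_{uq}-Q_uQ_vQ_{pq}-Q_pQ_qQ_{uv}.
$$

Since $p\mapsto q$ is a M\"obius map, $q_t$ differs from the required expression
by $\frac i2\sca{n(q)}E$, where $E$ is a rational function of the $u_k$. Both
pairs of equations for $q$ are compatible, so $E_x=\hat WS'\times E$, where
$\hat W$ is the matrix of $\hat g$. The spin $S'$ depends only on $u_0$ and
$u_2$. Inspection of the largest and smallest $k$ occurring in $E$ therefore
gives $E=E(v)$, and
$$
\tfrac i2\sca{n(v)}{H^TS'}\,E'(v)=\hat WS'\times E .
$$
By linearity this holds for all $S'\in\C^3$. The left side vanishes on a plane,
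so $E=0$ if $\hat W$ is invertible. This is the case for $H_1$, hence for
generic $Q$. As $E$ is rational in the coefficients of $Q$, it always vanishes.

(ii) By Lemma 1, $(p,v)$ solves $N(g)$, and $u$ is a pseudopotential of its spin
at $H$. Apply (i) to this solution and to the polynomial $iQ$, with the roles of
$u$ and $p$ interchanged. The triple $h,g,\hat g$ is then replaced by
$g,h,\tilde h^T$. Thus $q$ solves (\ref{ric}) for $\tilde h^T$ and the spin of
$T(p,v)$, whose $b$-component is $p$. Lemma 1 completes the proof. \eop

{\bf Example.} For $Q=\kappa^{-1/2}\big((u-q)(v-p)-\kappa\big)$ we get
$h=\tilde h=1$ and $g=(v-p)^2/\kappa$. Hence $W=\hat W=sI$ with $s=i/\kappa$,
and $\kappa p_x=(v-p)^2u_x-(v-p)$. This is the transformation of \cite{D14},
solved for $p_x$.

\subsection*{The spectral curve}
From now on we consider only the two cases of the theorem. In the elliptic case
$H=\mathrm{diag}(H_1,H_2,H_3)$, and the admissible diagonal matrices satisfy
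$W_j^2=H_j^2+\lambda$. With four points at infinity added, they form a smooth
curve $\hat\Gamma$ of genus one. The four diagonal matrices $\epsilon\in SO_3$
act freely on it by $W\to\epsilon W$, and $E\to\epsilon E$ identifies the
corresponding Lax pairs. Let $\Gamma$ be the quotient, $o\in\Gamma$ the class of
$H$, and $\infty$ the class of the points at infinity. In the dNLS case $J=0$.
We let $\hat\Gamma=\Gamma$ be the line $W=sI$, $s\in\mathbb P^1$, and $o$ the
point $s=0$. In both cases $z=1/W_1$ is a local parameter at the point where
$W=z^{-1}I+O(z)$.

Let $\Omega$ be the $K$-span of the differentials of elements of $K$. It is a
finitely generated module of rank two over $K[D_x]$. A generic spin $S$ with
components in $K$ defines the free submodule $\Omega_S$ generated by $da$ and
$db$. The quotient $\Omega/\Omega_S$ is finitely generated and torsion, so it
has finite dimension over $K$. For the spins of the initial solution $\uu$ and
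of its shifts this dimension is $r+1$.

\head{Lemma 2.} {\it Let $S$ be generic, and let vector fields $X_1,X_2,X_3$
generate a transitive Lie algebra on a manifold $\mathcal Y$. Suppose that
$y\in\mathcal Y$ has coordinates in $K$ and $y_x=\sum S_jX_j(y)$. Then the
differentials of these coordinates are independent modulo $\Omega_S$. In
particular, $\dim\mathcal Y\le\dim\Omega/\Omega_S$.}

\head{Proof.} Choose a maximal independent subset $y'$ of the coordinates. Near
a generic point the others are functions of $y'$ and of the derivatives of $a,b$
of order at most $k$, say. Apply $D_x$ to these relations. The derivatives of
order $k+1$ cannot cancel, so those of order $k$ were absent. By descent the
relations have the form $y''=f(y')$. This graph is tangent to $\sum S_jX_j$ for
an open set of spins, and hence to each $X_j$. By transitivity it is open in
$\mathcal Y$. \eop

In our applications the $X_j$ represent the functions $W_je_j$ with values in
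$(\C^3,\times)$, where $e_j$ is the standard basis. In the dNLS case these
generate the Lie algebra $s\C^3[s]$. In the elliptic case they generate the sum
of the spaces $\C[\lambda]W_je_j$ and $\C[\lambda]W_kW_le_j$, where
$\{j,k,l\}=\{1,2,3\}$ (cf.\ \cite{RM}). This sum consists of all functions
regular outside $\infty$ with $f(\epsilon W)=\epsilon f(W)$. Thus the algebra
realises arbitrary finite jets at finitely many finite points of $\Gamma$,
except that in the dNLS case the value at $o$ is zero. This gives the
transitivity needed below.

For instance, pseudopotentials at distinct finite points (other than $o$ in the
dNLS case) are independent modulo $\Omega_S$. In the dNLS case one may add to
them $u$, on which the coefficient of $s$ acts by translations. In particular,
the solutions that Lemma 1 produces from them are generic.

Next let $\KK=K((z))$. The first equation of (\ref{ric}) reads
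\begin{equation}
p_x=-iz^{-1}Y(p-a)(p-b)+O(z).
\label{pole}
\end{equation}
It has unique solutions $p^+=a+ia_xz+\dots$ and $p^-=b-ib_xz+\dots$ in $K[[z]]$.
Their coefficients of $z^k$ are $i^kD_x^ka$ and $(-i)^kD_x^kb$, plus terms of
lower order. They satisfy the $t$-equation as well, because the discrepancy
solves an equation $f_x=cf$ in which $c$ has a pole at $z=0$. Hence (\ref{lax})
has the formal solution
\begin{equation}
E=e^\theta n(p^+),\qquad \theta_x=iz^{-1}+O(1),\quad \theta_t=-z^{-2}+O(1).
\label{formal}
\end{equation}
The expansions follow from $\theta_x=-\frac i2\sca{n'(p^+)}U$ and
$\theta_t=-\frac i2\sca{n'(p^+)}V$; in the latter the two terms
$\pm2iYa_x/z$ cancel.

Let $\mathbb F_\infty\subset\KK$ be the field generated by $K$ and $\C((z))$.
These two fields are linearly disjoint over $\C$.

\head{Lemma 3.} {\it For generic $S$ the system $E_x=U\times E$ is irreducible
over $\mathbb F_\infty$, and its endomorphisms over this field are scalar.}

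\head{Proof.} Over $\KK$ the system splits into the lines spanned by $n(p^+)$,
$n(p^-)$ and $m(p^+,p^-)$. Their multipliers have distinct polar parts $i/z$,
$-i/z$ and $0$. So a proper invariant subspace, or its orthogonal complement, is
one of these lines. If it were defined over $\mathbb F_\infty$, this field would
contain $p^+$, $p^-$ or $p^++p^-$. The coefficients of an element of
$\mathbb F_\infty$ lie in a finitely generated extension of $\C$, whereas these
three series involve derivatives of unbounded order. This proves irreducibility.
An endomorphism acts on the first line by some $c$ with $c_x=0$. By (B),
$c\in\C((z))$, and by irreducibility the endomorphism equals $c$. \eop

\subsection*{Darboux matrices}
A {\it Darboux matrix} from $S$ to $\tilde S$ is a matrix $\Phi\in SO_3$,
rational on $\hat\Gamma$ with coefficients in $K$, that takes (\ref{lax}) for
$S$ into (\ref{lax}) for $\tilde S$. Equivalently, it is a M\"obius map $\gamma$
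that does the same for (\ref{ric}). For generic spins it is unique by Lemma 3.
In the elliptic case uniqueness gives
\begin{equation}
\Phi(\epsilon W)=\epsilon\,\Phi(W)\,\epsilon .
\label{equi}
\end{equation}
The poles of $\Phi$ lie at constant points. Indeed, let $f$ be the monic
polynomial in $\lambda$ (or $s$) of least degree such that $f\Phi$ has no finite
poles. The $x$-equation for $\Phi$ shows that $f_x\Phi$ has none either, so
$f_x=0$.

At a point $\zeta$ with local parameter $\tau$, represent $\gamma$ by a
$2\times2$ matrix $\gamma_0+\gamma_1\tau+\dots$ with $\gamma_0\ne0$. The order
of its determinant is the {\it degree} $d(\zeta)$, which is also the order of
the pole of $\Phi$. If $d(\zeta)>0$, then $\gamma_0$ has a {\it kernel} and an
{\it image} in $\mathbb P^1(K)$, and inversion of $\gamma$ interchanges them.
Suppose that $\gamma$ has degree $d$ and $L$ has degree one at $\zeta$. The Smith
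forms $\mathrm{diag}(\tau^d,1)$ and $\mathrm{diag}(\tau,1)$ give two rules.
\begin{itemize}
\item[(R1)] If $d\ge1$ and the kernels coincide, then $\gamma L^{-1}$ has degree
$d-1$. For $d\ge2$ its image is $\mathrm{im}\,\gamma$ and its kernel differs
from $\mathrm{im}\,L$. For $d=1$ it maps $\mathrm{im}\,L$ to
$\mathrm{im}\,\gamma$.
\item[(R2)] Otherwise $\gamma L^{-1}$ has degree $d+1$ and kernel
$\mathrm{im}\,L$. Its image is $\mathrm{im}\,\gamma$ for $d\ge1$ and
$\gamma_0(\ker L)$ for $d=0$.
\end{itemize}
Define the {\it mark} of a solution by $\ell(\uu)=u$ in the elliptic case and
$\ell(\uu)=\infty$ in the dNLS case.

\head{Lemma 4.} {\it Let $\uu$ be a generic solution.

(i) The shift $\uu\to T\uu$ has a Darboux matrix of degree one at $o$ and
$\infty$, and zero elsewhere. At $o$ its kernel is $\ell(\uu)$ and its image is
$\ell(T\uu)$. At $\infty$ its kernel is $v$ and its image is $u$.

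(ii) A pseudopotential $p\in K$ at a point $\zeta\ne o,\infty$ defines a quad
transformation $\uu\to(p,q)$, and $\uu'=T(p,q)$ is generic. The step
$\uu\to\uu'$ has a Darboux matrix of degree one at $\zeta$ and $\infty$, and
zero elsewhere. Its kernel at $\zeta$ is $p$, and at $o$ it maps $\ell(\uu)$ to
$\ell(\uu')$.}

\head{Proof.} For a finite point $C\neq0$ of $\hat\Gamma$ put $B_j=W_j+C_j$,
$B_0=B_1B_2B_3/(W_1^2-C_1^2)$, and
\begin{equation}
\begin{aligned}
Q_{C,W}={}&(B_1-B_2)(1+uvpq)-(B_1+B_2)(up+vq)\\
&+(B_3+B_0)(uv+pq)+(B_3-B_0)(uq+vp).
\end{aligned}
\label{Q4}
\end{equation}
Taken up to a factor, this polynomial extends to every $W\in\hat\Gamma$.
Expansion gives
$$
Q_pQ_q-QQ_{pq}=\sum_j(B_kB_l-B_0B_j)\,n_j(u)n_j(v),\qquad
B_kB_l=B_0(W_j-C_j).
$$
The interchange of $u$ and $p$ amounts to $B_0\to-B_0$. It follows that, after a
common rescaling, $h$ and $\tilde h$ have the matrix $C$, while $g$ and $\hat g$
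have the matrix $W$. By Proposition 1(i), the map $p\mapsto q$ is the Darboux
matrix of the shift for the system with matrix $C$.

Its degree is $\mathrm{ord}\,B_0-2\min_{0\le k\le3}\mathrm{ord}\,B_k$. By
(\ref{equi}) only three points need inspection. At $W=C$ the function $B_0$ has
a simple pole and the other $B_k$ are finite, also when some $C_j=0$. The degree
is one and the leading term is $(u-p)(v-q)$. At $z=0$ all $B_k$ have simple
poles with equal residues. The degree is one and the leading term is
$(u-q)(v-p)$. The point $W=-C$ is inequivalent to $C$ only if $\det C\ne0$. The
orders of the $B_k$ are then $2,1,1,1$, and the degree is zero.

Taking $C=H$ proves (i) in the elliptic case. In the dNLS case (i) is read off
from the map $q=u-\kappa/(v-p)$, $\kappa=i/s$, of the Example.

For (ii) use $Q_{H,\zeta}$ in the elliptic case and $H_1$ in the dNLS case. By
Lemma 2, $p$ is independent of the derivatives of $\uu$, so Proposition 1
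applies. The same lemma shows that $(p,v)$, and then $\uu'$, are generic. By
Proposition 1(ii) the required matrix is that of the shift of $(p,v)$, which is
described above with $C=\zeta$. In the elliptic case it maps $u$ to
$q=\ell(\uu')$ at $o$, because $Q_{\zeta,H}(p,v,u,q)=Q_{H,\zeta}(u,v,p,q)$. In
the dNLS case it is the identity at $o$, because $Q_{\zeta,0}$ is proportional
to $(u-v)(p-q)$. \eop

\head{Proposition 2.} {\it Any two generic solutions $S,\tilde S$ of (\ref{LL})
with components in $K$ are related by a Darboux matrix.}

\head{Proof.} Take $E$ and $\theta$ from (\ref{formal}). We shall use the
following fact.
\begin{itemize}
\item[$(*)$] If $M$ is a $D_x$-module of finite dimension over $K$, then
$e^\theta\KK$ is not a subquotient of $\KK\otimes M$. In particular, every
$K$-linear map $M\to e^\theta\KK$ commuting with $D_x$ is zero.
\end{itemize}
Indeed, every subquotient of $\KK\otimes M$ has a $D_x$-stable $K[[z]]$-lattice.
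The module $e^\theta\KK$ has none, since $\theta_x$ has a pole.

{\it Step 1. A formal symmetry.} Put $\xi=W^TE$ and $\chi=(W^\sharp)^TE$. By
(\ref{cof}),
$$
\xi_x=S\times\chi,\quad \chi_x=AS\times\xi,\quad
i\xi_t=(S\times S_x)\times\chi-A(S\times\xi).
$$
With $\eta=S\times\xi$ and $G=S_{xx}-AS$, the Jacobi identity gives
$$
i\eta_t-\eta\times G-S\times(\eta_{xx}-A\eta)
=S\times\big(G\times\xi+(S\times S_x)\times\chi-\eta_{xx}\big).
$$
The last bracket equals $-\big(3\sca{S_x}\chi+\sca S{AS\times\xi}\big)S$, so the
right side is zero. Thus $\delta S=\eta=e^\theta\big(iz^{-1}n(a)+O(1)\big)$
solves the linearised Landau--Lifshitz equation. It defines a nonzero $K$-linear
map $\delta:\Omega_S\to e^\theta\KK$ commuting with $D_x$ and $D_t$.

{\it Step 2. Transfer to $\tilde S$.} Let $\omega$ be a column of forms giving a
basis of $\Omega/\Omega_S$, so that $D_x\omega\equiv M\omega$ for a matrix $M$
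over $K$. The operator $D_x-M$ is invertible on columns over $e^\theta\KK$,
because $\theta_x$ has a pole. Hence $\delta$ extends uniquely to $\Omega$ as a
map commuting with $D_x$. The commutator $\delta D_t-D_t\delta$ is $K$-linear,
commutes with $D_x$ and vanishes on $\Omega_S$, so it is zero by $(*)$. The
values $\delta\tilde a,\delta\tilde b$ of $\delta$ on $d\tilde a,d\tilde b$
therefore solve the linearisation of (\ref{LL}) at $\tilde S$. They are not both
zero, by $(*)$ applied to $\Omega/\Omega_{\tilde S}$.

{\it Step 3. Uniqueness of the formal symmetry.} The linearised system has the
form
\begin{align*}
\delta\tilde a_t&=-\delta\tilde a_{xx}+\alpha_1\delta\tilde a_x
 +\alpha_2\delta\tilde a+\alpha_3\delta\tilde b,\\
\delta\tilde b_t&=\delta\tilde b_{xx}+\beta_1\delta\tilde b_x
 +\beta_2\delta\tilde b+\beta_3\delta\tilde a,
\end{align*}
with coefficients in $K$. By (\ref{formal}), the first equation implies
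$\delta\tilde a=\varphi\,\delta\tilde b$ with $\varphi=O(z^2)$. Let
$\rho=i/z+O(1)$ and $\sigma=-1/z^2+O(1)$ be the logarithmic derivatives of
$\delta\tilde b$ in $x$ and $t$. Then
\begin{gather*}
\rho_t=\sigma_x,\qquad
\sigma=\rho^2+\rho_x+\beta_1\rho+\beta_2+\beta_3\varphi,\\
(\sigma+\rho^2+\rho_x-\alpha_1\rho-\alpha_2)\varphi
+(2\rho-\alpha_1)\varphi_x+\varphi_{xx}+\varphi_t=\alpha_3 .
\end{gather*}
Suppose that two solutions of this form differ by $\Delta\rho=cz^j+\dots$ with
$j\ge0$. The last equation gives $\Delta\varphi=O(z^{j+3})$. Hence
$\Delta\sigma=2icz^{j-1}+\dots$, and $\rho_t=\sigma_x$ forces $c_x=0$. By (B),
$c\in\C$, so this term is removed by a substitution
$z\to z+\mathrm{const}\cdot z^{j+2}$ in one of the solutions. By iteration, the
two solutions agree after a substitution $z'=z+O(z^2)\in\C[[z]]$.

Compare in this way the solution of Step 2 with the one that Step 1 gives for
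$\tilde S$. We obtain
$$
\delta\tilde S=\tilde S\times W(z')^T\tilde E,
$$
where $\tilde E\in e^\theta\KK^3$ solves (\ref{lax}) for $\tilde S$ at $W(z')$.
Comparison of the polar parts of $\sigma$ also gives
\begin{equation}
z'^{\,-2}=z^{-2}+O(1).
\label{zz}
\end{equation}

{\it Step 4. Rationality.} Let $\mathbb F\subset\mathbb F_\infty$ be generated
by $K$ and the entries of $W(z)$ and $W(z')$. Inside $e^\theta\KK$, let
$\mathcal E$ and $\tilde{\mathcal E}$ be the $\mathbb F$-spans of the components
of $E$ and $\tilde E$, and let $\mathcal M=\mathcal E+\mathbb F\,\delta(\Omega)$.
By Lemma 3, $\mathcal E$ and $\tilde{\mathcal E}$ are irreducible $D_x$-modules
of dimension three. Since
$0\ne\delta\tilde b\in\tilde{\mathcal E}\cap\mathcal M$, we have
$\tilde{\mathcal E}\subset\mathcal M$. If $\tilde{\mathcal E}\ne\mathcal E$, then
$\tilde{\mathcal E}$ embeds in $\mathcal M/\mathcal E$, which is a quotient of
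$\mathbb F\otimes(\Omega/\Omega_S)$. This contradicts $(*)$, since
$\KK\otimes\tilde{\mathcal E}$ maps onto $e^\theta\KK$.

Thus $\tilde E=\Phi E$ with $\Phi\in GL_3(\mathbb F)$. The components of $E$ are
independent over $\mathbb F$, so $\Phi$ takes the Lax pair of $S$ at $W(z)$ into
that of $\tilde S$ at $W(z')$. By Lemma 3, $\Phi^T\Phi=cI$. Both $\det\Phi$ and
$c$ are annihilated by $D_x$ and $D_t$, and multiplication by $c/\det\Phi$ puts
$\Phi$ in $SO_3(\mathbb F)$.

{\it Step 5. The equality $z'=z$.} Call two Lax pairs equivalent if a matrix in
$SO_3(K)$ relates them. Suppose that the Lax pairs of $S$ are equivalent within
each of $k$ disjoint pairs of distinct points of
$\Gamma\setminus\{o,\infty\}$. Lemma 2 with $\mathcal Y=SO_3^k$ gives
$3k\le\dim\Omega/\Omega_S$. Hence, outside a finite subset of $\Gamma$, the Lax
pairs of $S$ are pairwise inequivalent. The same is true of $\tilde S$.

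Let $Z\subset\hat\Gamma\times\hat\Gamma$ be the Zariski closure of the formal
curve $(W(z),W(z'))$. It is irreducible, and both its projections are
nonconstant. At the points of a dense open subset of $Z$, the matrix $\Phi$
specialises to an equivalence. By the previous paragraph, each coordinate of a
general point of $Z$ determines the other as a point of $\Gamma$. The image of
$Z$ in $\Gamma\times\Gamma$ is therefore the graph of an automorphism, which
fixes $\infty$ and has derivative one there. On an elliptic curve it must be the
identity. On the line it is $s\to s+c$, and $c=0$ by (\ref{zz}). So $z'=z$, and
$\Phi$ is a Darboux matrix. \eop

\subsection*{Factorisation}
We now prove the theorem. By (A) and Proposition 2 there is a Darboux matrix
$\gamma$ from the spin of $\uu$ to that of $\tilde\uu$.

Let $d=d(\zeta)\ge1$. Choose a constant $c$ different from the image of $\gamma$
at $\zeta$, and put $p(\tau)=\gamma^{-1}(c)$. Then $p(0)$ is the kernel, and the
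derivative of the M\"obius map $\gamma^{-1}$ at $c$ is $O(\tau^d)$. The
discrepancy of $p(\tau)$ in (\ref{ric}) is this derivative times the discrepancy
of $c$ in the equations for $\tilde S$. There are three consequences.
\begin{itemize}
\item At a finite point, $p(\tau)$ solves (\ref{ric}) modulo $\tau^d$. In
particular, the kernel is a pseudopotential.
\item At $o$ in the dNLS case it does so modulo $s^{d+1}$, since the right sides
of (\ref{ric}) vanish at $s=0$.
\item At $\infty$ it solves (\ref{pole}) modulo $z^{d-1}$, so the kernel is $a$
or $b$.
\end{itemize}

Replace $\uu$ by $T\uu$ if necessary, and then $\tilde\uu$ by $T\tilde\uu$. By
Lemma 4(i) and (R2), applied to $\gamma$ and then to $\gamma^{-1}$, we can
arrange that
\begin{equation}
d(o)\ge1,\qquad \ker\gamma=\ell(\uu),\quad
\mathrm{im}\,\gamma=\ell(\tilde\uu)\quad\text{at }o.
\label{norm}
\end{equation}
Put $\mu=d(o)$, and let $\nu$ be the sum of the degrees over
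$\Gamma\setminus\{o,\infty\}$. Apply Lemma 2 to the collection of jets
$p(\tau)$ modulo $\tau^{d(\zeta)}$ at all finite points of positive degree. At
$o$ in the dNLS case use instead the jet modulo $s^{\mu+1}$, whose value at
$s=0$ is fixed at $\infty$. In both cases the jets range over a manifold of
dimension $\nu+\mu$ on which the Lie algebra is transitive. Therefore
\begin{equation}
\nu+\mu\le r+1.
\label{count}
\end{equation}

We now move $\uu$ towards $\tilde\uu$. A step with Darboux matrix $L$ replaces
$\gamma$ by $\gamma L^{-1}$.

{\it Points other than $o$ and $\infty$.} If $d(\zeta)>0$, apply Lemma 4(ii)
with $p$ equal to the kernel at $\zeta$. By (R1), $d(\zeta)$ drops by one. The
other finite degrees are unchanged, and (\ref{norm}) is preserved. After $\nu$
quad transformations and shifts, the degree is zero outside $o$ and $\infty$.

{\it The point $o$.} Apply $T$, which lowers $d(o)$ by one. Suppose that $d(o)$
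is still positive. The image is then still $\ell(\tilde\uu)$, and the kernel $k$
differs from the mark of the current solution $(u,v)$.

In the elliptic case $k$ is a pseudopotential at $H$. We pass to $(k,v)$, which
has the same spin. This is transformation (\ref{exE}).

In the dNLS case $k_x=0$, so $k\in\C$. Write $p(s)=k-ifs+\dots$\ Since $p(s)$
solves (\ref{ric}) modulo $s^2$, the element $f\in K$ satisfies
$$
f_x=Y(a-k)(b-k),\qquad f_t=Y^2\big(a_x(b-k)^2+b_x(a-k)^2\big).
$$
These are equations (\ref{ric}) with $g=1$ for the rotated spin
$\big(-1/(a-k),\,-1/(b-k)\big)$, which solves (\ref{LL}) because $J=0$. By
Lemma 1 we may pass to the solution $\big(f,-1/(v-k)\big)$. This is a
translation of $v$ followed by (\ref{exN}). Its Darboux matrix is the constant
map $p\mapsto-1/(p-k)$, which sends $k$ to $\infty$.

In both cases (\ref{norm}) is restored, and we repeat the procedure. After $\mu$
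shifts and $\mu-1$ exceptional transformations, all finite degrees are zero. By
(R1), $\gamma$ now maps $\ell(\uu)$ to $\ell(\tilde\uu)$ at $o$.

{\it The point $\infty$.} Suppose that $d(\infty)\ge2$ and the kernel is $a=v$.
The shift $T$ lowers $d(\infty)$ by one. By (R1) the new kernel is not $u$,
which is the $b$-component of the new spin. So it is the $a$-component, and a
second shift lowers $d(\infty)$ again. By (R2) and (R1) the degree at $o$ goes
from $0$ to $1$ and back to $0$, and the marks again correspond. If the kernel
is $b$, use $T^{-2}$ in the same way. We may thus assume that $d(\infty)\le1$.

{\it The remaining factor.} In the elliptic case the entries of $\Phi$ now have
at most simple poles at infinity and no other poles. They are therefore
combinations of $1,W_1,W_2,W_3$. By (\ref{equi}), $\Phi_{jj}$ is independent of
$W$ and $\Phi_{jk}$ is a multiple of $W_l$. So the residue of $\Phi$ at $z=0$
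has zero diagonal. If $d(\infty)=1$, this residue is a nonzero product of a null
column and a null row. Such a product cannot have zero diagonal, since a nonzero
null vector has at most one zero component. Hence $d(\infty)=0$, and $\Phi$ is
one of the matrices $\epsilon$, which act as $p\to\pm p^{\pm1}$. The pole term
of (\ref{lax}) gives $\tilde S=\Phi S$, so $\tilde v=\gamma(v)$. The marks give
$\tilde u=\gamma(u)$. This is a point symmetry.

In the dNLS case represent $\gamma$ by a polynomial matrix in $s$ with coprime
entries. Its determinant does not depend on $s$, so $d(\infty)$ is twice the
degree of the matrix. Hence $\gamma$ does not depend on $s$. The Lax pair at
$s=0$ and (B) show that it is constant. It fixes the mark $\infty$, so
$\tilde S=\Phi S$ gives $\tilde a=\alpha a+\beta'$ and
$\tilde b=\alpha b+\beta'$. Then $\tilde u_x=u_x/\alpha$, and by (B) we again
have a point symmetry.

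We have used $\nu+\mu-1$ elementary transformations, which is at most $r$ by
(\ref{count}). The theorem is proved. \eop

{\bf Remark.} The exceptional transformation cannot be dropped from the theorem.
At $o$, the Darboux matrix of a shift, a point symmetry or a quad transformation
either has degree zero and maps mark to mark, or has degree one with the marks
as its kernel and image. By (R1) and (R2), products inherit this property. The
matrices of (\ref{exE}) with $p\ne u$ and of (\ref{exN}) do not have it.

The bound $r$ cannot be lowered either. A composition of $r$ quad
transformations at distinct points of $\Gamma$ has positive degree at $r$ points
other than $o$ and $\infty$, and no generator has more than one such point.

\subsection*{Concluding remarks}
For the generic system (\ref{N}) and for the potential dNLS system,
quad-equations account for all auto-B\"acklund transformations satisfying (A)
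and (B), apart from shifts, point symmetries and one explicit exceptional
transformation. The proof of Proposition 2 involves only the spins. It therefore
also shows that, under the same two conditions, every auto-B\"acklund
transformation of the fully anisotropic or the isotropic Landau--Lifshitz
equation is a Darboux transformation.

Proposition 1 applies to the other degenerate biquadratics too, but we have not
classified their transformations. Nor have we considered transformations that
depend on $t$ or change the independent variables.

\end{document}
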